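# Conditionally convergent products in complete groups, and the classification of productivity spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dikranjan, Shakhmatov and Spěvák constructed an incomplete separable metric group that has an $f_\omega$-productive sequence but no unconditionally $f_\omega$-productive one. We show that such a group can be Polish. We also construct a Weil complete group with an $f_\omega$-productive sequence in which every sequence that is not eventually trivial has a non-Cauchy rearranged product. Finally, we determine all possible joint values of the four productivity spectra, for arbitrary, Weil complete, metrizable and completely metrizable groups.

## 1. Introduction

All groups are Hausdorff. A *weight* is a function $f:\mathbb N\to\{1,2,\dots,\omega\}$. Following [DSS], an injective sequence $(b_n)$ is *$f$-productive* if the partial products of $\prod b_n^{z_n}$ converge for all integers $z_n$ with $|z_n|\le f(n)$. It is *$f$-Cauchy productive* if these partial products are always left Cauchy. We add "unconditionally" if this remains true after every rearrangement of the factors. Constant weights are denoted by their values, so $\omega$ stands for $f_\omega$.

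A group is *TAP* if it has no unconditionally $\omega$-productive sequence. It is *NSS* if some neighbourhood of $1$ contains no nontrivial subgroup. It is *Weil complete* if it is complete in the left uniformity. Its topology is *linear* if the open subgroups form a base at $1$.

### Known results

* **(K1)** There is a separable metric TAP group $H$ with a linear topology that contains an $\omega$-productive sequence with a divergent rearranged product [DSS, Theorem 14.1]. This $H$ is not completely metrizable.
* **(K2)** A Weil complete metrizable group is TAP if and only if it is NSS, if and only if it has no $\omega$-productive sequence [DSS, Corollary 5.6], [DT, Theorem 5.4].
* **(K3)** A non-discrete metrizable group has unconditionally $f$-Cauchy productive sequences for all finite-valued $f$. It has an $\omega$-Cauchy productive sequence if and only if it has an unconditional one, if and only if it is not NSS [DSS, Theorems 5.3, 5.5].
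* **(K4)** A non-discrete group that is locally compact, or Weil complete and metrizable, has unconditionally $f$-productive sequences for all finite-valued $f$ [DSS, Corollary 5.4, Theorem 7.4].
* **(K5)** A group of size less than the continuum has no $f$-productive sequence [DSS, Corollary 8.4].

### New results

By (K2), the group in (K1) cannot be both metrizable and Weil complete. Our first theorem shows that it can nevertheless be Polish. In particular, both equivalences in (K2) fail for Polish groups.

**Theorem A.** *There is a Polish group $G$ with a linear topology such that:*

1. *$G$ contains an $\omega$-productive sequence $(b_n)$ for which $b_1b_0b_3b_2\cdots$ diverges;*
2. *$G$ is TAP, and every Weil complete subgroup of $G$ is discrete;*
3. *$G$ has a closed normal subgroup $K$ that is not NSS and has no $\omega$-productive sequence.*

In item 2, the weight $\omega$ implicit in "TAP" cannot be replaced by a finite-valued weight. This follows from a common generalization of the two cases of (K4).

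**Proposition B.** *Every non-discrete Čech-complete group has an unconditionally $f$-productive sequence for every finite-valued $f$.*

Outside this class a much stronger form of (K1) holds, with no exponents at all.

**Theorem C.** *The group $H$ of (K1) is a topological subgroup of a separable metric group $R$ with the following properties.*

1. *If $(b_j)$ is any sequence in $R$ with infinitely many terms different from $1$, then $\prod_j b_{\varphi(j)}$ diverges for a comeagre set of $\varphi\in\operatorname{Sym}(\mathbb N)$.*
2. *$R$ has a finer separable Weil complete group topology in which it still has an $\omega$-productive sequence. In this topology the products in item 1 are not even left Cauchy.*

Questions 15.5 and 15.6 of [DSS] ask for a group with an $\omega$-productive sequence in which, respectively, no sequence is unconditionally $\omega$-Cauchy productive, or every injective sequence has a rearrangement that is not (Cauchy) productive. Theorem C answers both. By (K3), the Cauchy versions have no metrizable examples. Item 1 also shows that $H$ has no unconditionally $f$-productive sequence for any $f$, which was left open in [DSS, §10].

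The *spectra* $\mathscr P_u,\mathscr P,\mathscr P_{uC},\mathscr P_C$ of a group are the sets of weights $f$ for which it has, respectively, an unconditionally $f$-productive, $f$-productive, unconditionally $f$-Cauchy productive, or $f$-Cauchy productive sequence. Consider the chain
$$\mathcal L:\quad 0<1<2<\dots<\mathrm{bd}<\mathrm{fin}<\omega .$$
For $k\in\mathbb N$, let $S_k$ be the set of weights that are eventually at most $k$; thus $S_0=\emptyset$. Let $S_{\rm bd}=\bigcup_kS_k$, let $S_{\rm fin}$ be the set of eventually finite weights, and let $S_\omega$ be the set of all weights.

In abelian groups only $S_0,S_{\rm bd},S_{\rm fin},S_\omega$ occur as spectra [DSS, Corollary 10.8]. Question 10.14 of [DSS] asks for the possible values of $\mathscr P$ in general.

**Theorem D.** *For every topological group $E$ there is a quadruple $T(E)=(\alpha,\beta,\alpha',\beta')\in\mathcal L^4$ such that*
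$$(\mathscr P_u,\mathscr P,\mathscr P_{uC},\mathscr P_C)=(S_\alpha,S_\beta,S_{\alpha'},S_{\beta'}).$$
*The quadruples that occur are exactly the following, and each is realized by a separable group of the stated class.*

| Class of groups | Quadruples |
|---|---|
| all | $\alpha\le\beta\le\beta'$ and $\alpha\le\alpha'\le\beta'$ |
| Weil complete | $(\alpha,\beta,\alpha,\beta)$ with $\alpha\le\beta$ |
| non-discrete metrizable | $(\alpha,\beta,\gamma,\gamma)$ with $\alpha\le\beta\le\gamma$ and $\gamma\ge\mathrm{fin}$ |
| non-discrete completely metrizable | $(\alpha,\beta,\gamma,\gamma)$ with $\mathrm{fin}\le\alpha\le\beta\le\gamma$ |

**Related work and credit.** The topology in §3 is in the spirit of the scaled Graev metrics of Ding and Gao [DG, G]. The strict topology in §5 is modelled on Buck's [B], and the gauge $\rho$ is a variant of the seminorm $\eta$ of [DSS].

Remark 5.5(2) of [DT] asserts that a Raikov complete metrizable group without $\omega$-productive sequences need not be NSS, citing [DSS0, Remark 5.9]. However, that remark concerns $\operatorname{Sym}(\mathbb N)$, where disjoint transpositions form an unconditionally $\omega$-productive sequence. Theorem A(3) supplies an example.

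Non-abelian productivity was studied further by Spěvák [S]. I have not been able to consult that paper, so I cannot exclude overlap with the answers to individual questions of [DSS]. To my knowledge the theorems above are new.

## 2. Preliminaries

We use the following elementary facts freely; see [DSS, Lemmas 3.7, 3.9, 4.3, 4.6].

* An $f$-Cauchy productive sequence tends to $1$.
* All four properties pass to subsequences, with the corresponding subsequence of the weight. (Insert zero exponents.)
* They survive replacing $f$ by a weight that is eventually at most $f$.
* In the unconditional properties, bijections of $\mathbb N$ may be replaced by injections.

Let $F$ be the free group on $a_0,a_1,\dots$, and let $F_n=\langle a_0,\dots,a_n\rangle$. The letters $a_i^{\pm1}$ have *index* $i$. Elements of $F$ are identified with reduced words. We write $|w|$ for the length of $w$, and $|w|_i$ for its number of letters of index $i$.

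The retraction $\pi_n:F\to F_n$ deletes all letters of index greater than $n$. Put
$$\widehat F=\varprojlim F_n\subseteq\prod_nF_n,$$
with the *product topology*, each $F_n$ being discrete. The group $F$ is dense in $\widehat F$, and we also write $\pi_n$ for the coordinate maps. For $w\neq1$ in $\widehat F$, let
$$\operatorname{ord}w=\min\{n:\pi_nw\ne1\}.$$
If $b_j\to1$ in $\widehat F$, then $\prod b_j$ converges in $\widehat F$. If in addition infinitely many $b_j$ are nontrivial, then $\operatorname{ord}b_j$ is strictly increasing along some subsequence.

## 3. Proof of Theorem A

We complete $F$ in a topology in which increasing products converge. We then detect divergence through an action of the completion on a countable set.

### 3.1. The group

Let $N\ge-1$, and let $W$ be a word, not necessarily reduced. Let $h_N(W)$ be the number of positions in $W$ whose letter either has index at most $N$, or is preceded somewhere in $W$ by a letter of strictly larger index. Put $h=h_{-1}$. On $F$ these functions are evaluated on reduced words. They have the following properties.

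* **(H1)** $h_N(W)$ is nondecreasing in $N$, and does not increase when letters are deleted. In particular, it does not increase under free reduction or under any $\pi_M$.
* **(H2)** $|h(uv)-h(u)|\le|v|$ for $u,v\in F$.
* **(H3)** If $N\le M$ and $u\in F_M$, then $h_N(uW)\le h_N(u)+h_M(W)$.

The first two are immediate. For (H3), if a letter of $W$ has smaller index than some letter of $u$, then its index is at most $M$, so it is counted by $h_M(W)$.

For $N\ge0$ define
$$U_N=\langle\, wa_iw^{-1}: w\in F,\ i>N+h_N(w)\,\rangle .$$
These subgroups decrease, and $U_N\subseteq\ker\pi_N$. By (H1),
$$\pi_M(U_N)\subseteq U_N\quad\text{for all }M.\tag{1}$$
Given $u\in F$ and $N$, choose $M\ge N+h_N(u)$ with $u\in F_M$. Then (H3) gives $uU_Mu^{-1}\subseteq U_N$. Hence the $U_N$ form a base at $1$ for a metrizable group topology on $F$.

Let $G$ be the Raikov (two-sided) completion of this group. It is Polish, and the closures $\overline U_N$ are open subgroups forming a base at $1$. By density, $G=F\overline U_N$ for every $N$.

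The maps $\pi_M$ extend to $G$ and give a continuous homomorphism $G\to\widehat F$. This homomorphism is injective. Indeed, suppose that $\pi_Mg=1$ for all $M$. Given $N$, write $g=uc$ with $u\in F$ and $c\in\overline U_N$. If $u\in F_M$, then $u^{-1}=\pi_Mc\in U_N$ by (1). Thus $g\in\overline U_N$ for every $N$, so $g=1$. In particular, $\operatorname{ord}g$ is defined for every nontrivial $g\in G$.

Put
$$K=\{g\in G:\pi_ng\in[F_n,F_n]\text{ for all }n\}.$$
This is a closed normal subgroup. It is non-discrete because $[a_n,a_{n+1}]\to1$. Its topology is linear, so it is not NSS.

**Lemma 1.** *The sequence $(a_n)$ is $\omega$-productive in $G$.*

*Proof.* Let $p_m=a_0^{z_0}\cdots a_m^{z_m}$ and fix $N$. For all $m$ we have $h_N(p_m)\le C:=\sum_{i\le N}|z_i|$. For $m\ge N+C$, both
$$p_m^{-1}p_{m+1}=a_{m+1}^{z_{m+1}}\qquad\text{and}\qquad p_{m+1}p_m^{-1}=(p_ma_{m+1}p_m^{-1})^{z_{m+1}}$$
lie in the subgroup $U_N$. So $(p_m)$ is two-sided Cauchy. ∎

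### 3.2. An action of $G$

Call $\lambda(v)=1+h(v)$ the *level* of $v\in F$. Let $X$ be the set of reduced words $x_1\cdots x_l$, including the empty word, in which each $x_j$ has index at most $\lambda(x_1\cdots x_{j-1})$. This set is closed under prefixes, and $v\in F_{\lambda(v)}$ for every $v\in X$.

For $v\in X$ and a letter $x$, put
$$v*x=\begin{cases}vx\ \text{(the product in $F$)}&\text{if the index of $x$ is at most }\lambda(v),\\ v&\text{otherwise.}\end{cases}$$
In the second case we say that $x$ is *ignored*. In both cases $v*x\in X$.

We have $(v*x)*x^{-1}=v$. This is clear if $x$ is ignored. If $x$ is appended to $v$, the level does not drop, so $x^{-1}$ is not ignored. If $x$ cancels the last letter of $v$, its index is at most $\lambda(vx)$ by the definition of $X$, so again $x^{-1}$ is not ignored. Thus $*$ extends to a right action of $F$ on $X$.

**Lemma 2.** *Let $c\in U_N$ and $v\in X$. Then $\pi_N(v*c)=\pi_Nv$. If $\lambda(v)\le N$, then $v*c=v$.*

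*Proof.* It suffices to treat $c=wa_i^{\pm1}w^{-1}$ with $i>N+h_N(w)$.

First let $y\in X$ have level at most $N$, and let $w''$ be a suffix of $w$. Then $y\in F_N$, and $y*w''=yW$ for a word $W$ obtained by deleting letters of $w$. By (H1) and (H3),
$$\lambda(y*w'')\le\lambda(y)+h_N(w)<i.\tag{2}$$
So $a_i$ fixes $y*w''$.

Now put $v'=v*c$, and apply the word $wa_i^{\pm1}w^{-1}$ to $v$ one letter at a time. The points visited are $v*w'$ and $v'*w'$, where $w'$ ranges over the prefixes of $w$.

If one of these points has level at most $N$, then by (2), $a_i$ fixes $v*w$ or $v'*w$. Since $v'*w=(v*w)*a_i^{\pm1}$, it follows that $v'=v$. This covers the case $\lambda(v)\le N$.

Otherwise only letters of index greater than $N$ are ignored, and $\pi_Nv'=\pi_Nv\cdot\pi_Nc=\pi_Nv$. ∎

By Lemma 2, the homomorphism $F\to\operatorname{Sym}(X)$ is continuous for the topology of pointwise convergence. As $\operatorname{Sym}(X)$ is Raikov complete, the action extends to a continuous action of $G$ on the discrete set $X$. By continuity, Lemma 2 holds for $c\in\overline U_N$.

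**Lemma 3.** *For every $g\in G$ and $N\ge0$ there is $L$ such that*
$$v\in X,\ h(\pi_Nv)\ge L\quad\Longrightarrow\quad\pi_N(v*g)=\pi_Nv\cdot\pi_Ng .$$

*Proof.* Write $g=uc$ with $c\in\overline U_N$ and $u\in F_M$ for some $M$. Put $L=M+|u|$. If $h(\pi_Nv)\ge L$, then $h(v)\ge L$. By (H2), no letter is ignored when $u$ is applied to $v$. Thus $v*u=vu$, and Lemma 2 finishes the proof. ∎

**Lemma 4.** *Assume one of the following:*

* *(i) $b,b'\in G\setminus\{1\}$ and $\operatorname{ord}b<\operatorname{ord}b'=N$;*
* *(ii) $b\in K\setminus\{1\}$, $b'=1$ and $N=\operatorname{ord}b$.*

*Then there is $L$ such that every $v\in X$ with $h(\pi_Nv)\ge L$ satisfies*
$$\sup\{h(\pi_N(v*(b')^{\varepsilon}b^z)):\varepsilon\in\{0,1\},\ z\in\mathbb Z\}=\infty .$$

*Proof.* Write $\pi_Nb=sds^{-1}$ in $F_N$, with $d\ne1$ cyclically reduced. Let $L_0$ work in Lemma 3 for each of $b,b^{-1},b'$, and put $L=L_0+|\pi_Nb'|+2|s|$. Given $v$, consider
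$$y_\varepsilon=\pi_Nv\cdot(\pi_Nb')^\varepsilon\cdot s\qquad(\varepsilon=0,1).$$
In case (i), $y_0$ and $y_1$ are distinct but have the same image under $\pi_{N-1}$. So we can choose $\varepsilon$ such that $y=y_\varepsilon$ contains a letter of index $N$. In case (ii), take $\varepsilon=0$ and $y=y_0$. In both cases $h(y)\ge L_0+|s|$ by (H2).

Since $d$ is cyclically reduced, there is $\delta=\pm1$ such that $yd^{\delta l}$ is reduced as written for all $l\ge0$. Hence
$$h(yd^{\delta l}s^{-1})\ge h(yd^{\delta l})-|s|\ge h(y)-|s|\ge L_0 .$$
Lemma 3 and induction on $l$ now give
$$\pi_N(v*(b')^\varepsilon b^{\delta l})=yd^{\delta l}s^{-1}.$$

It remains to show that $h(yd^{\delta l})\to\infty$. In case (i), $d$ has a letter of index less than $N$, because $\pi_{N-1}b\neq1$. This letter is counted in each copy of $d^\delta$, since $y$ has a letter of index $N$. In case (ii), $d$ is a nontrivial element of the commutator subgroup, so it has letters of two different indices. A letter of the smaller index is counted in each copy after the first. ∎

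### 3.3. Conclusion

*Item 1.* By Lemma 1, the sequence $b_n=a_n^2$ is $\omega$-productive. In the infinite word $(a_1^2a_0^2)(a_3^2a_2^2)\cdots$, the level after $j$ blocks is $2j+1$. So every finite prefix $p$ lies in $X$ and satisfies $1*p=p$. The images of the point $1\in X$ under the partial products are therefore not eventually constant, and the product diverges.

*Item 2.* Suppose $(b_j)$ is unconditionally $\omega$-productive in $G$. Passing to a subsequence, assume that the terms are nontrivial and $\operatorname{ord}b_j$ is strictly increasing. Put $N_j=\operatorname{ord}b_{2j+1}\ge1$. Let $L_j$ be an integer given by Lemma 4(i) for $b=b_{2j}$ and $b'=b_{2j+1}$.

Start with $v_0=a_1a_0^{L_0}\in X$, for which $h(\pi_{N_0}v_0)=L_0$. Given $v_j$ with $h(\pi_{N_j}v_j)\ge L_j$, use Lemma 4 to choose
$$v_{j+1}=v_j*b_{2j+1}^{\varepsilon_j}b_{2j}^{z_j}\qquad\text{with}\qquad h(\pi_{N_j}v_{j+1})\ge\max(j,L_{j+1}).$$
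By (H1), $h(\pi_{N_{j+1}}v_{j+1})\ge L_{j+1}$, so the recursion continues. Also $h(v_j)\to\infty$, so $(v_j)$ is not eventually constant. Therefore $b_1^{\varepsilon_0}b_0^{z_0}b_3^{\varepsilon_1}b_2^{z_1}\cdots$ diverges, a contradiction.

Thus $G$ is TAP. A Weil complete subgroup of $G$ is then NSS by (K2). Its topology is linear, so it is discrete.

*Item 3.* Suppose $(b_j)$ is $\omega$-productive in $K$. We may assume that $N_j=\operatorname{ord}b_j\geq 1$ is strictly increasing. Run the same recursion using Lemma 4(ii), with $v_{j+1}=v_j*b_j^{z_j}$. It produces a divergent product $\prod b_j^{z_j}$, a contradiction. ∎

## 4. Proof of Proposition B

First suppose that the group has a complete compatible metric $d$, not necessarily invariant. We choose distinct elements $b_n$ recursively. Let $P_n$ be the finite set of all products, in any order, of factors $b_i^{z_i}$ with distinct $i<n$ and $|z_i|\le f(i)$. The empty product is included. Choose a new element $b_n$ so close to $1$ that
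$$d(ub_n^zv,uv)<2^{-n}\qquad(u,v\in P_n,\ |z|\le f(n)).$$

Fix a rearrangement and admissible exponents. For a partial product $p$, let $p^{(n)}$ be obtained by deleting the factors $b_i^{z_i}$ with $i\ge n$. Then $d(p^{(n)},p^{(n+1)})<2^{-n}$, so $d(p,p^{(n)})<2^{1-n}$. For fixed $n$, the element $p^{(n)}$ is the same for all sufficiently long partial products. Hence the partial products are $d$-Cauchy and converge.

A general Čech-complete group contains a compact subgroup that has a countable base of neighbourhoods in the group [AT, §4.3]. If this subgroup is infinite, apply (K4) to it. If it is finite, the group is first countable and hence metrizable. Being Čech-complete, it is then completely metrizable. ∎

## 5. Gauges and their topologies

A *gauge* is a function $\sigma:F\to[0,\infty)$ such that
$$\sigma(1)=0,\quad\sigma(w^{-1})=\sigma(w),\quad\sigma(vw)\le\sigma(v)+\sigma(w),\quad\sigma(\pi_nw)\le\sigma(w).$$
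Extend it to $\widehat F$ by $\sigma(w)=\sup_n\sigma(\pi_nw)$. The extension is lower semicontinuous, and
$$H_\sigma=\{w\in\widehat F:\sigma(w)<\infty\}$$
is a subgroup containing $F$. Sums of gauges are gauges. We use the following ones.

* $\rho$ is the word length with respect to the set of *monotone* words, those whose indices are nondecreasing or nonincreasing.
* For an integer $k\ge1$, $\sigma_k$ is the word length with respect to $M_k=\{w\in F:|w|_i\le k\text{ for all }i\}$.
* $\sigma_0(w)=|w|$, $\ \sigma_{\rm bd}(w)=\max_i|w|_i$, $\ \sigma_{\rm fin}(w)=\max_i|w|_i/(i+1)$, and $\sigma_\omega=0$.

Note that $H_{\sigma_0}=F$.

Call a group topology on $H_\sigma$ *admissible* if it contains the product topology and every $\sigma$-bounded sequence that converges in $\widehat F$ also converges in it. The limit of such a sequence lies in $H_\sigma$ by lower semicontinuity. Thus the product topology is admissible, and in general it suffices to check sequences tending to $1$. Every admissible topology is separable, since $\pi_nw\to w$.

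**Lemma 5.** *Every $H_\sigma$ has an admissible Weil complete topology, which we call the strict topology.*

*Proof.* For $N\in\mathbb N$ and a sequence $r=(r_n)$ of positive reals tending to infinity, put
$$V(N,r)=\{w\in H_\sigma:\pi_Nw=1,\ \sigma(\pi_nw)\le r_n\text{ for all }n\}.$$
These symmetric sets form a filter base, and $V(N,r/2)^2\subseteq V(N,r)$. Given $g\in H_\sigma$, choose $N'\ge N$ with $r_n\ge4\sigma(g)$ for $n>N'$. Then $gV(N',r/2)g^{-1}\subseteq V(N,r)$. So these sets form a neighbourhood base at $1$ for a group topology containing the product topology.

Given $C$, choose $N'\ge N$ with $r_n\ge C$ for $n>N'$. Every $w$ with $\sigma(w)\le C$ and $\pi_{N'}w=1$ lies in $V(N,r)$. This proves admissibility.

Let $(x_\iota)$ be a left Cauchy net. It converges in $\widehat F$ to some $x$. Passing to the limit in the Cauchy condition, for any $N,r$ and all sufficiently large $\iota$ we get
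$$\pi_N(x_\iota^{-1}x)=1,\qquad\sigma(\pi_n(x_\iota^{-1}x))\le r_n\quad\text{for all }n.\tag{3}$$
If $\sigma(x)=\infty$, then $\sigma(\pi_nx)\to\infty$, so we may take $r_n=1+\sigma(\pi_nx)/2$. But then (3) gives $\sigma(\pi_nx)\le2\sigma(x_\iota)+2$ for all $n$, a contradiction. Hence $x\in H_\sigma$, and (3) says that $x_\iota\to x$. ∎

**Lemma 6.** *If $\sigma\ge\sigma_\alpha$ for some $\alpha\le\mathrm{fin}$, then $H_\sigma$ has an admissible non-discrete metrizable NSS topology.*

*Proof.* There is a constant $C$ such that $|\pi_nw|\le C\sigma(w)(n+1)^2$ for all $w$ and $n$. So
$$\nu(w)=\sup_n2^{-n}|\pi_nw|$$
is finite, symmetric and subadditive on $H_\sigma$. If $\nu(w)<2^{-N}$, then $\pi_Nw=1$ and
$$\nu(gwg^{-1})\le\nu(w)+2\sup_{n>N}2^{-n}|\pi_ng| .$$
For fixed $g\in H_\sigma$, the last term tends to $0$ as $N\to\infty$. Thus $\nu$ defines a metrizable group topology containing the product topology.

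The bound on $|\pi_nw|$ gives admissibility. The topology is non-discrete because $\nu(a_n)=2^{-n}$. It is NSS because $\nu(w^m)\to\infty$ for every $w\ne1$. ∎

## 6. Proof of Theorem C

### 6.1. Counting edges

Fix $0\le N<M$, and consider the Cayley tree of $F_M$, with edges $\{x,xa_i\}$. An edge *lies over* $t\in F_N$ if $\pi_N$ maps both its endpoints to $t$. An edge lies over some point exactly when its label has index greater than $N$.

For $x,y\in F_M$, let $d_t(x,y)$ be the number of edges over $t$ on the geodesic $[x,y]$. This is a pseudometric, and
$$d_{\pi_N(g)t}(gx,gy)=d_t(x,y)\qquad(g\in F_M).\tag{4}$$

**Lemma 7.**

*(a) If $1\ne c\in F_M$ and $\pi_Nc=1$, there is $s\in F_N$ such that $d_s(x,c^lx)\ge|l|$ for all $x\in F_M$ and $l\in\mathbb Z$. We call any such $s$ a **mark** of $c$.*

*(b) For $x\in F_M$, there are at most $\rho(x)$ points $t$ with $d_t(1,x)>0$.*

*Proof.* (a) The cyclic reduction of $c$ has a letter of index greater than $N$, since otherwise $\pi_Nc\ne1$. So some edge of the axis of $c$ lies over a point $s$. All translates of this edge by powers of $c$ also lie over $s$. The geodesic $[x,c^lx]$ contains $|l|$ consecutive fundamental segments of the axis, and each contains one of these translates.

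(b) Write $x$ as a product of $\rho(x)$ monotone words. Applying $\pi_M$, we may take them in $F_M$. The path they spell from $1$ covers $[1,x]$. In a monotone word the letters of index greater than $N$ are consecutive, so their edges all lie over a single point. ∎

### 6.2. Rearrangements

Put $R=H_\rho$, with the product topology. The group $H$ of [DSS] is, by definition, generated by the elements $(a_0^{z_0}\cdots a_n^{z_n})_n\in\widehat F$ for $z\in\mathbb Z^{\mathbb N}$, and carries the product topology. So it is a topological subgroup of $R$.

The products $a_0^{z_0}\cdots a_n^{z_n}$ have $\rho\le1$. Hence $(a_n)$ is $\omega$-productive in every admissible topology on $R$. By Lemma 5, item 2 of Theorem C therefore follows from item 1.

To prove item 1 we may assume that $b_j\to1$, since otherwise every rearrangement diverges. For $\varphi\in\operatorname{Sym}(\mathbb N)$ let
$$\Lambda(\varphi)=\prod_jb_{\varphi(j)}\in\widehat F .$$
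Each coordinate of $\Lambda(\varphi)$ depends only on the positions of finitely many terms, so $\Lambda$ is continuous. Thus the set $O_r=\{\varphi:\rho(\Lambda(\varphi))>r\}$ is open for each $r\in\mathbb N$. For $\varphi\in\bigcap_rO_r$ we have $\Lambda(\varphi)\notin R$. So it suffices to prove that $O_r$ is dense.

Fix a finite initial segment of a permutation, and let $p$ be the corresponding product. Fix an integer $m>2r$.

*Choosing slots.* Take unused nontrivial terms $u_1,\dots,u_{2m}$ of the sequence with
$$\operatorname{ord}u_1<\dots<\operatorname{ord}u_{2m}=:N.$$
Put $q_l=\pi_N(pu_1\cdots u_l)$ for $1\le l\le2m$. These points are distinct, because $\operatorname{ord}(u_{l+1}\cdots u_{l'})=\operatorname{ord}u_{l+1}\le N$ for $l<l'$.

*Choosing pairs.* Take $2m$ further unused nontrivial terms $y_i,y_i'$, for $1\le i\le m$, with $N<\operatorname{ord}y_i<\operatorname{ord}y_i'$. Let $M=\max_i\operatorname{ord}y_i'$ and
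$$c_i=\pi_M\big(y_iy_i'(y_i'y_i)^{-1}\big).$$
Clearly $\pi_Nc_i=1$. We claim that $c_i\ne1$. Otherwise, with $n=\operatorname{ord}y_i'$, the elements $\pi_ny_i$ and $\pi_ny_i'$ commute, so they are nonzero powers of one element $d\in F_n$. Since $\pi_{n-1}y_i'=1$ and free groups are torsion-free, $\pi_{n-1}d=1$. This gives $\pi_{n-1}y_i=1$, a contradiction. Let $s_i\in F_N$ be a mark of $c_i$.

*Matching pairs to slots.* Choose distinct $l(1),\dots,l(m)\in\{1,\dots,2m\}$ such that the points $t_i=q_{l(i)}s_i$ are distinct. This can be done successively, since at step $i$ at most $2(i-1)$ values are excluded.

For $\varepsilon\in\{0,1\}^m$ define a permutation $\varphi_\varepsilon$ as follows. Begin with the given initial segment, and then list $u_1,\dots,u_{2m}$. Immediately after $u_{l(i)}$ insert $y_i,y_i'$ if $\varepsilon_i=0$, and $y_i',y_i$ if $\varepsilon_i=1$. Finish with all remaining terms in a fixed order. Put $x_\varepsilon=\pi_M\Lambda(\varphi_\varepsilon)$.

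If $\varepsilon$ and $\varepsilon'$ differ only at $i$, then $\{x_\varepsilon,x_{\varepsilon'}\}=\{gx,gc_ix\}$ for some $g,x\in F_M$ with $\pi_Ng=q_{l(i)}$. By (4), $d_{t_i}(x_\varepsilon,x_{\varepsilon'})\ge1$. So for each $i$, at least half of all $\varepsilon$ satisfy $d_{t_i}(1,x_\varepsilon)>0$.

By averaging, some $\varepsilon$ satisfies this for at least $m/2$ values of $i$. Lemma 7(b) gives $\rho(x_\varepsilon)\ge m/2>r$, so $\varphi_\varepsilon\in O_r$. ∎

## 7. Proof of Theorem D

### 7.1. Necessary conditions

For a weight $f$, let $\tau(f)$ be the least $\alpha\in\mathcal L$ with $f\in S_\alpha$. Its possible values are $1,2,\dots,\mathrm{fin},\omega$.

If $\tau(g)\le\tau(f)$, there are $k_0<k_1<\cdots$ with $g(n)\le f(k_n)$ for all large $n$. By §2, any spectrum containing $f$ then contains $g$. So every spectrum is the preimage under $\tau$ of an initial segment of $\{1,2,\dots,\mathrm{fin},\omega\}$. These preimages are exactly the sets $S_\alpha$. Thus $T(E)$ is well defined.

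The restrictions in the first two rows of the table follow from the definitions. Those in the third row follow from (K3): $\gamma=\mathrm{fin}$ for NSS groups, and $\gamma=\omega$ otherwise. The fourth row also uses Proposition B.

We shall also need
$$T(E_1\times E_2)=\max\big(T(E_1),T(E_2)\big)\quad\text{coordinatewise}.\tag{5}$$
The inequality $\ge$ is clear. For the converse, a spectrum is determined by which of the constant weights and the weight $n\mapsto n+1$ it contains. For these weights, all four properties pass to subsequences with the weight unchanged. An injective sequence tending to $1$ in $E_1\times E_2$ has a subsequence on which one of the two projections is injective. Projecting that subsequence proves (5).

### 7.2. The basic examples

**Lemma 8.** *Let $b_j\in\widehat F\setminus\{1\}$, with $n_j=\operatorname{ord}b_j\ge1$ strictly increasing. For each $j$ use §6.1 with $(N,M)=(n_j-1,n_j)$, and let $s_j$ be a mark of $\pi_{n_j}b_j$. Given positive integers $m_j$, there are $z_j=\pm m_j$ such that $w=\prod b_j^{z_j}\in\widehat F$ satisfies*
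$$d_{t_j}(1,\pi_{n_j}w)\ge m_j\quad\text{for all }j,\qquad\text{where }t_j=\pi_{n_j-1}(w)\,s_j .$$
*In particular, $|\pi_{n_j}w|_{n_j}\ge m_j$.*

*Proof.* Suppose $z_0,\dots,z_{j-1}$ have been chosen. Put $g=\pi_{n_j}(b_0^{z_0}\cdots b_{j-1}^{z_{j-1}})$ and $c=\pi_{n_j}b_j$. Whatever the remaining choices, we will have $\pi_{n_j}w=gc^{z_j}$ and $t_j=\pi_{n_j-1}(g)s_j$. By (4),
$$d_{t_j}(gc^{-m_j},gc^{m_j})\ge2m_j.$$
By the triangle inequality, one of the two signs works. ∎

**Lemma 9.** *For $k\ge1$, the group $H_{\sigma_k}$ with the product topology has no $(k+1)$-productive sequence.*

*Proof.* We first prove the following claim.

*Claim.* Let $(b_j)$ be $(k+1)$-productive in $H_{\sigma_k}$, with $n_j$ and $s_j$ as in Lemma 8. Then some subsequence of $(s_j)$ converges to an element of $H_{\sigma_k}\setminus\{1\}$.

Apply Lemma 8 with $m_j=k+1$. Then $w\in H_{\sigma_k}$; put $r=\sigma_k(w)$. Fix $j$, and write $\pi_{n_j}w=g_1\cdots g_r$ with $g_i\in M_k\cap F_{n_j}$, allowing trivial factors.

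The path spelled by $g_1,\dots,g_r$ contains at least $k+1$ edges over $t_j$, all of index $n_j$. The piece $g_r$ has at most $k$ such edges. So one of them lies on an earlier piece. Since $M_k$ is closed under prefixes, an endpoint $y$ of that edge has $\sigma_k(y)\le r-1$. As $t_j=\pi_{n_j-1}y$, we get
$$\sigma_k(t_j)\le r-1 .$$

The set $\{x\in\widehat F:\sigma_k(x)\le r-1\}$ is closed and has finite image in each $F_n$, so it is compact. Along a subsequence, $t_j\to t$ with $\sigma_k(t)\le r-1$. In particular, $t\ne w$. Along this subsequence
$$s_j=\pi_{n_j-1}(w)^{-1}t_j\to w^{-1}t\in H_{\sigma_k}\setminus\{1\},$$
which proves the claim.

Now suppose that a $(k+1)$-productive sequence exists. Passing to subsequences and using the claim, we may assume that it is as in Lemma 8 and that $s_j\to s\in H_{\sigma_k}$. The sequence $b_j'=s^{-1}b_js$ is also $(k+1)$-productive, and $\operatorname{ord}b_j'=n_j$. By (4), $s_j'=\pi_{n_j-1}(s)^{-1}s_j$ is a mark of $\pi_{n_j}b_j'$. But $s_j'\to1$, which contradicts the claim for $(b_j')$. ∎

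**Lemma 10.** *Let $\alpha\in\mathcal L$. In any admissible topology, the first two coordinates of $T(H_{\sigma_\alpha})$ are $(\alpha,\alpha)$, and those of $T(H_{\sigma_\alpha+\rho})$ are $(0,\alpha)$. The lower bounds are witnessed by the sequence $(a_n)$.*

*Proof.* For $\alpha=0$ both groups are countable, and (K5) applies. Let $\alpha>0$.

*Lower bounds.* Take $f=k$ if $\alpha=k$; any finite constant $f$ if $\alpha=\mathrm{bd}$; $f(n)=n+1$ if $\alpha=\mathrm{fin}$; and $f=\omega$ if $\alpha=\omega$. The products of factors $a_n^{z_n}$ with distinct $n$ and $|z_n|\le f(n)$, taken in any order, form a $\sigma_\alpha$-bounded set. In increasing order they also have $\rho\le1$. By admissibility, $(a_n)$ is unconditionally $f$-productive in $H_{\sigma_\alpha}$ and $f$-productive in $H_{\sigma_\alpha+\rho}$.

*Upper bounds.* The group $H_{\sigma_\alpha+\rho}$ injects continuously into $R$, so its first coordinate is $0$ by Theorem C. Both groups inject continuously into $H_{\sigma_\alpha}$ with the product topology. It therefore remains to show that the latter group has $\mathscr P\subseteq S_\alpha$.

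* For $\alpha=k$ this is Lemma 9. For $\alpha=\omega$ there is nothing to prove.
* For $\alpha=\mathrm{bd}$, suppose there is an $f$-productive sequence with $f(n)=n+1$. Apply Lemma 8 to a subsequence, with $m_j=j+1$. The product $w$ has $\sigma_{\rm bd}(w)=\infty$, a contradiction.
* For $\alpha=\mathrm{fin}$, suppose there is an $\omega$-productive sequence. Apply Lemma 8 to a subsequence, with $m_j=(j+1)(n_j+1)$. Then $\sigma_{\rm fin}(w)=\infty$, a contradiction. ∎

### 7.3. Realizing every quadruple

For $\alpha\le\beta$ put
$$E(\alpha,\beta)=H_{\sigma_\alpha}\times H_{\sigma_\beta+\rho}.$$
With any admissible topologies on the factors, this group is separable. By Lemma 10 and (5), the first two coordinates of its quadruple are $(\alpha,\beta)$.

*Weil complete groups.* With the strict topologies, $E(\alpha,\beta)$ is Weil complete. Its quadruple is therefore $(\alpha,\beta,\alpha,\beta)$.

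*All groups.* Suppose $\alpha\le\beta\le\beta'$ and $\alpha\le\alpha'\le\beta'$, and use the strict topologies. Let $D$ be the countable subgroup $F\times F$ of $E(\alpha',\beta')$. Cauchy productivity of a sequence in $D$ is the same in $D$ as in $E(\alpha',\beta')$. Moreover, $D$ contains the witnessing sequences $(a_n,1)$ and $(1,a_n)$. Together with (K5), this gives $T(D)=(0,0,\alpha',\beta')$. By (5),
$$T(E(\alpha,\beta)\times D)=(\alpha,\beta,\alpha',\beta').$$

*Metrizable groups.* With the product topologies, $E(\alpha,\beta)$ is metrizable and not NSS. By (K3), its quadruple is $(\alpha,\beta,\omega,\omega)$. If $\beta\le\mathrm{fin}$, the topologies of Lemma 6 give $(\alpha,\beta,\mathrm{fin},\mathrm{fin})$.

*Completely metrizable groups.* There are four permitted triples $(\alpha,\beta,\gamma)$:
$$(\mathrm{fin},\mathrm{fin},\mathrm{fin}),\quad(\mathrm{fin},\mathrm{fin},\omega),\quad(\mathrm{fin},\omega,\omega),\quad(\omega,\omega,\omega).$$
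By (K2), (K3), Theorem A and Proposition B, they are realized by the Polish groups $\mathbb R$, $K$, $G$ and $\mathbb Z^{\mathbb N}$, respectively. ∎
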